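\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Adversarial TSP on Unit Disks: A Simple Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em adversarial TSP} (ATSP) one announces a cyclic ordering of $n$
regions, after which an adversary picks a point in each region to maximize the
length of the tour. Citovsky, Mayer, and Mitchell gave a polynomial-time
approximation scheme (PTAS) for disjoint unit disks in the plane. We give a
short, self-contained proof of their theorem. We keep the optimal ordering as
it is and insert fixed waypoints into it. These split the adversary's problem
into independent pieces of constant size, and what remains is an ordinary
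minimization problem on a graph. The scheme is deterministic and runs in time
$f(\epsilon)\,n^{O(1/\epsilon)}$. A small modification gives a PTAS for unit
disks and unit segments that may overlap arbitrarily.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ sites is known only to lie in a given region $R_i$,
and that we must fix the order of our visits before the sites are revealed. The
{\em adversarial TSP} asks for the ordering whose worst-case tour is shortest.
Citovsky, Mayer, and Mitchell~\cite{cmm} introduced the problem, and their main
result is a PTAS for disjoint unit disks in the plane.

The difficulty is that the cost of an ordering is not a sum of edge weights:
the adversary's best point in one disk depends on the points chosen in all the
others. The proof in~\cite{cmm} first shows, by an uncrossing argument, that
the convex hulls of consecutive disks in an optimal ordering have bounded depth
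of overlap. It then applies the $m$-guillotine structure theorem for
disks~\cite{dm,mitchell}, runs a min--max dynamic program that forces certain
subpaths to be longest paths, and bounds what the adversary gains when these
subpaths are reassembled.

In this paper we prove the theorem without any of these steps. If a tour must
pass through some fixed points, which we call {\em pins}, then the adversary's
choices in the stretches between consecutive pins are independent, and their
costs add. Deleting pins never increases the cost. Placing pins on the segment
between the centers of two consecutive disks increases it by at most $2$,
however many are placed. We can therefore afford to pin an optimal tour
wherever it leaves or enters a cell of a shifted grid of side $O(1/\epsilon)$.
A cell holds a constant number of disks, so the adversary can be handled there
by brute force. Standard tools, which we prove in the form needed, then join
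the cells. The result is Theorem~\ref{thm:main}.

\subsubsection*{Related Work}

Besides the PTAS, Citovsky et al.~\cite{cmm} give a $3$-approximation in metric
spaces and an ordering of cost at most $(7/3+\epsilon)|OPT|+1$ for parallel
unit segments. Bougeret et al.~\cite{bop} simplify the analysis of the
$3$-approximation and extend it to other graph problems. We know of no proof of
the PTAS other than the original one.

If the salesman chooses the points, one obtains the TSP with neighborhoods. For
disjoint unit disks, Dumitrescu and Mitchell~\cite{dm} give a guillotine-based
PTAS, in which Spirkl~\cite{spirkl} found and closed a gap. Bodlaender et
al.~\cite{corridor} treat fat regions of similar size by Arora's method.

We borrow two tools. The shifted dissection and its portals are due to
Arora~\cite{arora}, and we route edges up and down the hierarchy of portals
much as Talwar~\cite{talwar} does. Our dynamic program uses the rank-based
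approach of Bodlaender et al.~\cite{bckn}, which builds on the cut counting of
Cygan et al.~\cite{cutcount}; Lemma~\ref{lem:prune} is their argument, adapted
to our setting. De Berg et al.~\cite{bbkk} and Kisfaludi-Bak et al.~\cite{knw}
have applied this approach to the Euclidean TSP. Here it spares us from
uncrossing or patching the tour. Our contribution is the use of pins to reduce
the adversarial problem to one that these tools solve.

\subsubsection*{Preliminaries}

For a cyclic ordering $\sigma$ of regions $R_1,\ldots,R_n$ in the plane, with
$n\ge2$ and $\sigma_{n+1}=\sigma_1$, let
\[
A(\sigma)=\max_{p_1\in R_1,\ldots,p_n\in R_n}\
\sum_{i=1}^n |p_{\sigma_i}-p_{\sigma_{i+1}}|
\]
be its {\em cost}. Let $|OPT|$ be the least cost of an ordering of the input
regions. As in~\cite{cmm}, a unit disk has diameter $1$. We write $c_i$ for the
center of $R_i$, and we translate the input so that $[0,\Delta]^2$ is a
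smallest axis-parallel square containing the centers.

\begin{lemma}\label{lem:basic}
For disjoint unit disks, $|OPT|\ge\max\{n,2\Delta\}$. For any regions,
replacing each region by a set within Hausdorff distance $\delta$ of it changes
every $A(\sigma)$ by at most $2\delta n$.
\end{lemma}

\begin{proof}
The adversary may choose the centers. These are pairwise at least $1$ apart,
and two of them are at least $\Delta$ apart. For the second claim, moving a
vertex of a tour by $\delta$ changes its length by at most $2\delta$.
\end{proof}

\section{PTAS for Disjoint Unit Disks in the Plane}\label{sec:ptas}

Fix $0<\epsilon\le1$ and let $k=\lceil 32/\epsilon\rceil$. We make the instance
discrete, show that an optimal ordering gives a cheap Eulerian network of a
special form, compute a cheapest such network, and read an ordering off it.

\subsection{Discretization}

A {\em discrete instance} consists of at most $n$ regions, each a set of
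$O(k^2)$ points. Each region $R_i$ lies within distance $1/2$ of a designated
center $c_i\in R_i$. The centers lie in $[0,nk]^2$ and are pairwise at least
$1$ apart.

\begin{lemma}\label{lem:discrete}
In polynomial time one can construct a discrete instance such that any
$\alpha$-approximate ordering of it yields an ordering of the disks of cost at
most $\bigl(\alpha(1+2/k)+2/k\bigr)|OPT|$.
\end{lemma}

\begin{proof}
It suffices to round the regions so that every $A(\sigma)$ changes by at most
$2|OPT|/k$. We use Lemma~\ref{lem:basic}.

If $\Delta\le nk$, replace each disk $R_i$ by its intersection with
$c_i+\frac1{2k}\mathbb Z^2$. The Hausdorff distance is at most $1/k$, so costs
change by at most $2n/k\le 2|OPT|/k$.

If $\Delta>nk$, let $g=\Delta/(nk)>1$, and replace each disk by a single point,
its center rounded down to $g\mathbb Z^2$. The Hausdorff distance is at most
$\sqrt2g+1/2<2g$, so costs change by at most $4gn=4\Delta/k\le2|OPT|/k$. Merge
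coincident points, which loses nothing since they can be visited consecutively,
and scale by $1/g$.
\end{proof}

From now on we work with a discrete instance, whose optimal cost we denote by
$A^*$. We assume that it has more than $4k^2$ regions, since otherwise we can
try all orderings.

\subsection{The Structure Theorem}

Let $h=\lceil\log_2n\rceil+1$, $N=2^{h-1}k\ge nk$, and $m=hk$. For a
{\em shift} $a\in\{0,\ldots,N-1\}$, the root square $[-a,2N-a)^2$ contains all
the centers. Split it recursively into four half-open squares, stopping at
squares of side $k$, which we call {\em cells}. There are $O(n^2)$ squares, and
those below the root have one of the $h$ side lengths $k,2k,\ldots,N$. A cell
contains at most $4k^2$ centers, because a square of side $1/2$ contains at
most one.

Give each square, of side $s$, a set of $4m$ {\em portals} spaced $s/m$ apart
along its boundary. Portals of different squares count as different vertices,
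even if they are at the same point. For a square $S$ that is not a cell, let
$B(S)$ be the set of the $20m$ portals of $S$ and its four children.

A {\em link} is a sequence $(u,R_{i_1},\ldots,R_{i_t},v)$ of $t\ge0$ regions
between two portals, its {\em ends}. Its {\em cost} is the maximum length of a
polygonal path $u,p_1,\ldots,p_t,v$ with $p_j\in R_{i_j}$. An {\em empty} link,
one with $t=0$, thus costs $|u-v|$. We regard a link as an undirected edge
$uv$, or as a loop if $u=v$. Each square has one or more {\em menus}, whose
items are multisets of links:
\begin{enumerate}
\item A cell $C$ has one menu. Its items are all the ways to arrange the
regions centered in $C$ into nonempty links, using each region exactly once,
with all ends at portals of $C$. (If there are no such regions, the only item
is the empty set.)
\item Any other square $S$ has a menu for each pair of portals $u,v\in B(S)$.
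Its items are zero, one, or two copies of the empty link $(u,v)$.
\end{enumerate}
A {\em network} is the multigraph formed by choosing one item from every menu,
and its cost is the sum of the costs of its links. It is {\em Eulerian} if it
is connected, ignoring unused portals, and all its degrees are even.

\begin{theorem}\label{thm:structure}
For some shift there is an Eulerian network of cost at most $(1+16/k)A^*$.
\end{theorem}

\begin{proof}
Take an optimal ordering, and choose the shift uniformly at random.

{\em Inserting pins.} Let $R_i,R_j$ be consecutive regions, and let
$\ell=|c_i-c_j|\ge1$. If $c_i$ and $c_j$ lie in the same cell, we do nothing.
Otherwise, let $S_0\subset\cdots\subset S_t$ be the squares that contain $c_i$
but not $c_j$, and let $S'_0\subset\cdots\subset S'_t$ be those that contain
$c_j$ but not $c_i$. Then $S_0$ and $S'_0$ are cells, and $S_t$ and $S'_t$ are
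siblings. By convexity, the segment $c_ic_j$ leaves $S_0,\ldots,S_t$ and then
enters $S'_t,\ldots,S'_0$, in this order. Move each of these $2t+2$ crossing
points to the nearest portal of its square, and insert these portals, in order,
as pins between $R_i$ and $R_j$.

{\em The cost of the pins.} Let $p\in R_i$ and $q\in R_j$ be arbitrary. The
path from $p$ to $q$ through the crossing points has length at most
\[
|p-c_i|+\ell+|c_j-q|\ \le\ \ell+1\ \le\ |p-q|+2 .
\]
The crossing point of a square of side $s$ moves by at most $s/(2m)$, which
adds at most $s/m$. Let $I_s=1$ if $c_i$ and $c_j$ lie in different squares of
side $s$, and $I_s=0$ otherwise. Whatever the adversary chooses, the pins
lengthen this edge of the tour by at most
\begin{equation}\label{eq:increase}
2I_k+\sum_{s=k,2k,4k,\ldots,N}\frac{2s}{m}\,I_s .
\end{equation}
The segment $c_ic_j$ meets at most $2\ell+2$ axis-parallel lines with an
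integer coordinate. Since $s$ divides $N$, each is a line of the shifted grid
of side $s$ with probability $1/s$. Hence
\begin{equation}\label{eq:cut}
\Pr[I_s=1]\le(2\ell+2)/s ,
\end{equation}
which is at most $4\ell/s$. So \eqref{eq:increase} has expectation at most
$8\ell/k+8h\ell/m=16\ell/k$. The lengths $\ell$ sum to at most $A^*$, as the
adversary may choose the centers. For some shift, therefore, the pinned tour
has length at most $(1+16/k)A^*$ for every choice of points.

{\em The network.} There are pins, since the centers do not all fit in one
cell. Cutting the pinned tour at its pins gives a closed walk made of links. No
region lies in two links, so the adversary can maximize all the links at once,
and their costs sum to at most $(1+16/k)A^*$. The regions of a nonempty link
are centered in a single cell, and its ends are portals of that cell. The
nonempty links thus form one item from each cell's menu. An empty link joins
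portals of a child and its parent, or of two siblings, so its ends lie in a
common set $B(S)$. While some empty link occurs three or more times, delete two
copies of it. This preserves connectivity and the parity of every degree, and
it leaves an Eulerian network.
\end{proof}

\subsection{The Dynamic Program}

Fix a shift. Each link now has a fixed cost, and the adversary plays no further
part.

A {\em choice} on a set $M$ of menus consists of one item from each menu of
$M$. We view it as a multigraph and write $X+Y$ for the multiset union. A list
$T$ of choices on $M$ {\em represents} $M$ if the following holds: whenever $X$
is a choice on $M$, $Y$ is a choice on all the other menus, and $X+Y$ is
Eulerian, there is an $X'\in T$, costing no more than $X$, such that $X'+Y$ is
Eulerian.

A single menu is represented by the list of its items. If $T_1$ and $T_2$
represent disjoint sets $M_1$ and $M_2$, then their {\em product}
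$\{X_1+X_2: X_1\in T_1,\ X_2\in T_2\}$ represents $M_1\cup M_2$: replace first
the choice on $M_1$ and then the choice on $M_2$. The next lemma keeps the
lists short.

\begin{lemma}\label{lem:prune}
Let $T$ represent $M$, and let $B$ contain every portal that appears both in a
menu of $M$ and in a menu outside $M$. In time polynomial in $5^{|B|}$ and the
size of $T$, one can find a sublist of at most $5^{|B|}$ choices that
represents $M$.
\end{lemma}

\begin{proof}
Discard every $X\in T$ that has a portal of odd degree outside $B$, since no
$X+Y$ is then Eulerian.

Call a red/blue coloring of a multiset of links {\em consistent} if links with
a common end have the same color and the link containing $R_1$, if present, is
red. A network with $r$ components has $2^{r-1}$ consistent colorings, and this
number is odd exactly when the network is connected.

The {\em trace} of a consistent coloring of $X$ records, for each portal of
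$B$, either that $X$ does not use it, or else its color and the parity of its
degree. There are $5^{|B|}$ possible traces $\tau$. Let $v(X)_\tau$ be the
number of consistent colorings of $X$ with trace $\tau$. For a choice $Y$ on
the other menus, let $w(Y)_\tau=0$ unless the odd-degree portals of $Y$ are
exactly those that $\tau$ marks as odd. If they are, let $w(Y)_\tau$ be the
number of consistent colorings of $Y$ that agree with $\tau$ at every portal
colored by both. Since $X$ and $Y$ meet only in $B$, the inner product
$\langle v(X),w(Y)\rangle$ is the number of consistent colorings of $X+Y$ if
all degrees of $X+Y$ are even, and is $0$ otherwise. Thus
\[
X+Y\text{ is Eulerian}\iff \langle v(X),w(Y)\rangle\equiv1\pmod 2 .
\]

Scan $T$ in order of increasing cost, and keep $X$ if $v(X)$ is not in the
span, modulo $2$, of the vectors kept so far. At most $5^{|B|}$ choices are
kept. Each $v(X)$ is, modulo $2$, a sum of vectors $v(X')$ of kept choices that
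cost no more than $X$. If $\langle v(X),w(Y)\rangle$ is odd, then so is one of
the $\langle v(X'),w(Y)\rangle$. The kept choices therefore represent $M$.

The scan is Gaussian elimination, so it remains to compute $v(X)$ modulo $2$.
If some component of $X$ neither meets $B$ nor contains $R_1$, then switching
its color preserves traces, and $v(X)\equiv0$. Otherwise $X$ has at most
$2^{|B|}$ consistent colorings, and we list them.
\end{proof}

\begin{lemma}\label{lem:dp}
For a given shift, a cheapest Eulerian network, if one exists, can be found in
time $f(k)\,n^{O(k)}$, for some function $f$.
\end{lemma}

\begin{proof}
The menu of a cell with $t\le4k^2$ regions has at most
$t!\,(1+16m^2)^t=(k\log n)^{O(k^2)}$ items: order the regions, and decide for
each whether it starts a new link and, if so, with which ends. We list these
items and compute their costs by brute force.

Working upward, we compute for each square $S$ a list that represents the menus
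of $S$ and of its descendants. For a cell this is its menu. For any other
square $S$, we form the product of the lists of its four children and its own
$O(m^2)$ menus, one factor at a time, and apply Lemma~\ref{lem:prune} with
$B=B(S)$ after each step. To see that the lemma applies, consider a portal
outside $B(S)$ that appears in a menu included so far. It belongs to a proper
descendant $Q$ of a child whose list has been included. It appears only in
menus of $Q$ and of the parent of $Q$, and all of these have been included.

The list at the root represents all the menus, so it contains a cheapest
Eulerian network if there is one. We perform $O(n^2m^2)$ steps, and each pruned
list has at most $5^{20m}=n^{O(k)}$ members.
\end{proof}

\subsection{Extracting an Approximating ATSP Tour}

\begin{lemma}\label{lem:extract}
An Eulerian network of cost $W$ yields an ordering $\sigma$ with
$A(\sigma)\le W$.
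\end{lemma}

\begin{proof}
An Euler tour of the network meets each region exactly once; let $\sigma$ be
the order in which it does so. For any points $p_i\in R_i$, each link becomes a
path of length at most its cost, so the Euler tour becomes a closed curve of
length at most $W$. Skipping the portals does not lengthen this curve.
\end{proof}

\begin{theorem}\label{thm:main}
Given $n$ disjoint unit disks in the plane and $0<\epsilon\le 1$, an ordering
of cost at most $(1+\epsilon)|OPT|$ can be computed deterministically in time
$f(\epsilon)\,n^{O(1/\epsilon)}$, for some function $f$.
\end{theorem}

\begin{proof}
Discretize, apply Lemma~\ref{lem:dp} for each of the $N=O(nk)$ shifts, and
apply Lemma~\ref{lem:extract} to the cheapest network found. By
Theorem~\ref{thm:structure}, this gives an ordering of the discrete instance of
cost at most $(1+16/k)A^*$.

Exact square roots are not needed. A network has polynomially many links, so we
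may round link costs up to rationals with a total error of at most
$1\le A^*/k$ per network. Lemma~\ref{lem:discrete}, with $\alpha=1+17/k$, then
gives an ordering of the disks whose approximation ratio is at most
\[
(1+17/k)(1+2/k)+2/k\ \le\ 1+32/k\ \le\ 1+\epsilon .\qedhere
\]
\end{proof}

\section{Overlapping Unit Disks and Unit Segments in the Plane}

This section is not needed for Theorem~\ref{thm:main}. Citovsky et
al.~\cite{cmm} remark that their method extends to fat regions of similar size
with bounded depth of overlap. With a few more pins, ours handles thin regions
and unbounded overlap, at the price of a larger exponent. For parallel unit
segments, this improves their bound of $(7/3+\epsilon)|OPT|+1$.

\begin{theorem}
The ATSP has a PTAS when each region is a unit disk or a unit segment in the
plane, with arbitrary orientations and overlaps.
\end{theorem}

\begin{proof}
We may assume that $n\ge k$. As in~\cite{bop}, let the adversary choose a
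random end of a fixed diameter of each region, independently. By the triangle
inequality each edge has expected length at least $1/2$, so $|OPT|\ge n/2$.

If $\Delta>nk$, the proof of Lemma~\ref{lem:discrete} does not use disjointness
or shape, and Section~\ref{sec:ptas} applies unchanged. Otherwise, round every
point of every region, including its center, down to the lattice
$\Lambda=\frac1k\mathbb Z^2$. Costs change by $O(n/k)=O(|OPT|/k)$, and each
region lies within distance $1$ of its center. We make two changes to the
construction.
\begin{enumerate}
\item The portals of a cell are now the $(k^2+1)^2$ points of $\Lambda$ in its
closure.
\item The menu of a cell uses only links with at most $k$ regions. Among items
that differ only by a permutation of equal regions, it keeps just one.
\end{enumerate}
If equal regions are not distinguished, the number of possible links in a cell
is bounded by a function of $k$. An item is determined by how often it uses
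each of them, so for fixed $k$ the menus can be listed in polynomial time. Also
$|B(S)|=O(k\log n+k^4)$. Hence the algorithm of Lemma~\ref{lem:dp} still takes
polynomial time, and Lemma~\ref{lem:extract} is unaffected.

In the proof of Theorem~\ref{thm:structure}, consider the edges numbered
$1,k+1,2k+1,\ldots$ along the tour. If such an edge $(R_i,R_j)$ has received no
pin, pin it at $c_i$, which is a portal of the cell containing both $c_i$ and
$c_j$. This costs $O(n/k)$ in total, and now every link has at most $k$
regions. The term $2I_k$ in~\eqref{eq:increase} becomes $O(1)\cdot I_k$, so
by~\eqref{eq:cut} the other pins cost $O((\ell+1)/k)$ per edge in expectation.
Permuting equal regions changes neither the multigraph nor its cost. For some
shift we thus obtain an Eulerian network of cost $(1+O(1/k))|OPT|$, and it
suffices to take $k$ to be a large enough multiple of $1/\epsilon$.
\end{proof}

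\begin{thebibliography}{99}

\bibitem{arora}
Sanjeev Arora.
\newblock Polynomial time approximation schemes for {E}uclidean traveling
salesman and other geometric problems.
\newblock {\em Journal of the ACM}, 45(5):753--782, 1998.

\bibitem{bbkk}
Mark de~Berg, Hans~L. Bodlaender, S\'andor Kisfaludi-Bak, and Sudeshna Kolay.
\newblock An {ETH}-tight exact algorithm for {E}uclidean {TSP}.
\newblock In {\em Proc. 59th IEEE Symposium on Foundations of Computer
Science}, 2018. arXiv:1807.06933.

\bibitem{bckn}
Hans~L. Bodlaender, Marek Cygan, Stefan Kratsch, and Jesper Nederlof.
\newblock Deterministic single exponential time algorithms for connectivity
problems parameterized by treewidth.
\newblock {\em Information and Computation}, 243:86--111, 2015.
Preprint: arXiv:1211.1505.

\bibitem{corridor}
Hans~L. Bodlaender, Corinne Feremans, Alexander Grigoriev, Eelko Penninkx,
Ren\'e Sitters, and Thomas Wolle.
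\newblock On the minimum corridor connection problem and other generalized
geometric problems.
\newblock {\em Computational Geometry}, 42(9):939--951, 2009.

\bibitem{bop}
Marin Bougeret, J\'er\'emy Omer, and Michael Poss.
\newblock Approximating optimization problems in graphs with locational
uncertainty.
\newblock {\em Discrete Mathematics and Theoretical Computer Science}, 26(3),
2024. arXiv:2206.08187.

\bibitem{cmm}
Gui Citovsky, Tyler Mayer, and Joseph S.~B. Mitchell.
\newblock {TSP} with locational uncertainty: The adversarial model.
\newblock In {\em Proc. 33rd Internat. Symposium on Computational Geometry},
2017. arXiv:1705.06180.

\bibitem{cutcount}
Marek Cygan, Jesper Nederlof, Marcin Pilipczuk, Micha{\l} Pilipczuk,
Johan M.~M. van Rooij, and Jakub~O. Wojtaszczyk.
\newblock Solving connectivity problems parameterized by treewidth in single
exponential time.
\newblock In {\em Proc. 52nd IEEE Symposium on Foundations of Computer
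Science}, 2011.

\bibitem{dm}
Adrian Dumitrescu and Joseph S.~B. Mitchell.
\newblock Approximation algorithms for {TSP} with neighborhoods in the plane.
\newblock {\em Journal of Algorithms}, 48:135--159, 2003.

\bibitem{knw}
S\'andor Kisfaludi-Bak, Jesper Nederlof, and Karol W\k{e}grzycki.
\newblock A {G}ap-{ETH}-tight approximation scheme for {E}uclidean {TSP}.
\newblock In {\em Proc. 62nd IEEE Symposium on Foundations of Computer
Science}, 2021. arXiv:2011.03778.

\bibitem{mitchell}
Joseph S.~B. Mitchell.
\newblock Guillotine subdivisions approximate polygonal subdivisions: A simple
polynomial-time approximation scheme for geometric {TSP}, {$k$}-{MST}, and
related problems.
\newblock {\em SIAM Journal on Computing}, 28(4):1298--1309, 1999.

\bibitem{spirkl}
Sophie Spirkl.
\newblock The guillotine approach for {TSP} with neighborhoods revisited.
\newblock arXiv:1312.0378, 2013.

\bibitem{talwar}
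Kunal Talwar.
\newblock Bypassing the embedding: Algorithms for low dimensional metrics.
\newblock In {\em Proc. 36th ACM Symposium on Theory of Computing}, 2004.

\end{thebibliography}

\end{document}
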